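\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\ca}{\textrm{-}\mathsf{CA}_0}
\newcommand{\ind}{\textrm{-}\mathsf{IND}}
\newcommand{\mso}{\mathrm{MSO}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}

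\begin{document}

\title{The logical strength of Rabin's decidability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{monadic second-order logic, Rabin's theorem, tree automata, parity games, reverse mathematics}

\begin{abstract}
Rabin's theorem says that the monadic second-order (MSO) theory of the infinite binary tree is decidable. We determine its exact strength in the sense of reverse mathematics. The base theory $\rca$ proves the equivalence of:
\begin{enumerate}
\item the decidability of the depth-$n$ fragment of this theory, for any large enough $n$,
\item determinacy for Boolean combinations of $\Sigma^0_2$ sets,
\item positional determinacy of parity games,
\item complementation for automata on infinite trees,
\item $\Pi^1_3$ reflection for $\Pi^1_2\ca$.
\end{enumerate}
The implications from (1) were previously known under the assumption of $\Pi^1_2\ca$. The main new fact is that decidability forces sets to exist: any failure of comprehension for an MSO property of trees lets the monadic theory simulate Turing machines.

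By the same method, restricting the set quantifiers to a Turing ideal either leaves the theory of the tree unchanged or makes it at least as hard as true arithmetic. We also show that the monadic schemes of induction and comprehension do not axiomatise the theory.
\end{abstract}

\maketitle

\section{Introduction}

Rabin \cite{Rab69} proved that the MSO theory of the infinite binary tree $\T$ is decidable. A great many decidability results in logic and verification have since been obtained by reduction to this one. The usual proof translates formulae into tree automata. Its hard step is complementation, which is nowadays derived from the positional determinacy of parity games \cite{EJ91}.

Determinacy is a strong set existence principle, whereas the conclusion of Rabin's theorem asserts only that there is an algorithm. How much of the strength of the proof remains in the conclusion? Reverse mathematics \cite{Sim09} makes the question precise: one asks which axioms can be derived from the theorem over $\rca$, a theory that supplies only computable sets.

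For infinite words the answer was given by Ko{\l}odziejczyk, Michalewski, Pradic and Skrzypczak \cite{KMPS19}. The decidability of $\mso(\N,\le)$ is equivalent over $\rca$ to $\Sigma^0_2$ induction. So it requires no noncomputable sets, even though its proofs appeal to Ramsey's Theorem or K\"onig's Lemma.

For the tree, Ko{\l}odziejczyk and Michalewski \cite{KM16} showed that complementation implies determinacy for Boolean combinations of $\Sigma^0_2$ sets over $\aca$, and that decidability is unprovable even in $\Delta^1_3\ca$. They also showed that decidability, determinacy and a reflection principle are equivalent over $\Pi^1_2\ca$. Pacheco and Yokoyama \cite{PY22} proved the equivalence of the last two over $\aca$. For decidability itself the base theory remained $\Pi^1_2\ca$, and this is a serious restriction. That theory already proves determinacy at each fixed level of the difference hierarchy, and decidability is used only to justify an induction on the level. The argument does not produce a single noncomputable set from decidability. It leaves room for a universe with few sets, in which the tree has a different monadic theory, decided by a different algorithm.

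We prove that there is no such universe.

\begin{theorem}\label{thm:main}
There is $n_0\in\omega$ such that, for every standard $n\ge n_0$, the following are equivalent over $\rca$:
\begin{enumerate}
\item the depth-$n$ fragment of $\mso(\T)$ is decidable,
\item for every $k$, all Gale--Stewart games with payoff in the $k$-th level of the difference hierarchy over $\Sigma^0_2$ are determined,
\item every parity game is positionally determined,
\item for every parity tree automaton there is one that accepts exactly the trees which the first does not accept,
\item uniform $\Pi^1_3$ reflection for $\Pi^1_2\ca$.
\end{enumerate}
\end{theorem}

Throughout the paper, (1)--(5) refer to these statements. By the theorem, Rabin's decidability result implies over $\rca$ both $\Pi^1_1$ comprehension and the consistency of $\Pi^1_2\ca$.

\begin{remark}
The equivalence of (2)--(5) over $\aca$ comes from \cite{KM16,PY22}. What is new is the implication $(1)\to(2)$, together with the easier fact that (4) implies $\aca$. Nothing is assumed about the algorithm in (1). The proof shows that if any algorithm decides the depth-$n_0$ fragment, then the usual automata-based one is correct at every standard depth.
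\end{remark}

The phenomenon behind Theorem~\ref{thm:main} can be stated without formal theories. For a family $\Ss$ of subsets of $\T$, let $\mso(\T,\Ss)$ be the set of sentences that hold when the set quantifiers range over $\Ss$.

\begin{theorem}\label{thm:ideals}
Let $\Ss$ be a Turing ideal. If $\Ss$ satisfies \textup{(1)--(5)}, then $\mso(\T,\Ss)=\mso(\T)$. Otherwise, true first-order arithmetic is many-one reducible to $\mso(\T,\Ss)$.
\end{theorem}

Thus Rabin's theory is the only decidable one among the theories $\mso(\T,\Ss)$ of Turing ideals. The computable, the arithmetical and the hyperarithmetical sets all fall under the second case. For $(\N,\le)$, by contrast, it follows from \cite{KMPS19} that all Turing ideals give the same theory.

One may also ask for axioms written in MSO itself. Siefkes \cite{Sie70} showed that the successor axioms, induction and comprehension axiomatise $\mso(\N,\le)$. Das and Riba announced the analogous result for the tree \cite{DR15}. Its corrected version \cite{DR20} uses an additional scheme of positional determinacy, which leaves the question whether that scheme is redundant. It is not.

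\begin{theorem}\label{thm:axioms}
There is a family $\Ss$ of subsets of the standard tree such that $(\T,\Ss)$ satisfies the full MSO comprehension scheme, but $\mso(\T,\Ss)\neq\mso(\T)$. Hence the first-order theory of $\T$ together with the MSO schemes of induction and comprehension does not axiomatise $\mso(\T)$.
\end{theorem}

The proof of $(1)\to(2)$ has two steps. In the first, we take a sequence of trees $t_m$ and a formula $\varphi$ such that $\{m: t_m\models\varphi\}$ does not exist, and use the missing truth values as addresses. Two families of nodes carry the same address if the set of places where their truth values agree does exist. This relation is expressible in MSO, and it provides the pointers needed to simulate a machine. In the second step, we derive determinacy from the existence of the set of positions at which a player has a winning strategy. No choice principle is available to collect those strategies. We avoid it by reading the stages of an inductive definition off an auxiliary game.

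Both steps have antecedents. Interpreting a structure modulo an ideal of negligible sets is the method of Shelah's undecidability proof for the real line \cite{She75}, and the presence of two Boolean algebras, of sets and of definable predicates, recalls the undecidability of Boolean pairs \cite{Rub76}. For the ideal of computable sets, Theorem~\ref{thm:ideals} also follows from the work of Harrington and Nies \cite{HN98}, because the lattice of computably enumerable sets is then interpretable. Lemma~\ref{lem:independent} is in the spirit of Beigel's nonspeedup theorem \cite{Bei87}. The auxiliary game is a form of Moschovakis's stage comparison theorem \cite{Mos74}.

Sections~\ref{sec:rm} and~\ref{sec:mso} give the background. The two steps occupy Sections~\ref{sec:comp} and~\ref{sec:det}, and Section~\ref{sec:rest} completes the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:ideals} and~\ref{thm:axioms} are proved in Sections~\ref{sec:ideals} and~\ref{sec:axioms}. Section~\ref{sec:concl} lists some questions.

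\section{Background on reverse mathematics}\label{sec:rm}

We use the subsystems of second-order arithmetic as defined in \cite{Sim09}. The theory $\rca$ has $\Delta^0_1$ comprehension and $\Sigma^0_1$ induction. The theories $\aca$ and $\Pi^1_n\ca$ add comprehension for arithmetical and for $\Pi^1_n$ formulae, respectively. We write $\Sigma^0_2\ind$ for the scheme of $\Sigma^0_2$ induction.

\subsection*{Notational convention}
We write $\N$ for the numbers of the theory in which we reason, and $\omega$ for the standard numbers. A \emph{set} is always an object of the second sort, and so are functions and sequences. A \emph{predicate} is anything defined by a formula with parameters. It need not be a set.

\subsection*{Facts about $\rca$}
The theory $\rca$ proves bounded $\Sigma^0_1$ comprehension. Over $\rca$, arithmetical comprehension is equivalent to the existence of the range of every function, and it follows from open determinacy. Also over $\rca$, $\Pi^1_1$ comprehension is equivalent to the statement that for every sequence of trees $U_m\subseteq\N^{<\N}$, the set $\{m: U_m\text{ has an infinite path}\}$ exists. See \cite[Sections II.3, III.1, V.8 and VI.1]{Sim09}.

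\subsection*{Determinacy and reflection}
Statement (2) is formalised as in \cite{KM16,PY22}; the level $k$ ranges over $\N$. Statement (5) is the scheme
\[
\forall k\,\big(\text{``$\Pi^1_2\ca$ proves $\xi(k)$''}\to\xi(k)\big),\qquad \xi\in\Pi^1_3 .
\]
Over $\aca$ it is equivalent to a single sentence \cite{PY22}.

\subsection*{Turing ideals}
A \emph{Turing ideal} is a nonempty family $\Ss\subseteq\mathcal P(\omega)$ closed under joins and downwards under Turing reducibility. Equivalently, $(\omega,\Ss)\models\rca$. Nodes of the tree are coded by numbers, so $\Ss$ also determines a family of sets of nodes.

\section{Background on MSO, parity games and tree automata}\label{sec:mso}

\subsection*{Formulae and truth}
The tree $\T$ is $\{0,1\}^{<\N}$ with the prefix order and the two successor relations. MSO formulae may contain conjunctions and disjunctions of any finite length, and blocks of like quantifiers. The \emph{depth} of a formula is the height of its syntax tree. Up to a constant factor and an effective rewriting, this is the measure used in \cite{KMPS19}.

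For each $n\in\omega$, writing out Tarski's clauses $n$ times gives a definition in $\rca$ of satisfaction for formulae of depth at most $n$. These formulae may have nonstandard length, and a block of set variables is interpreted by a finite sequence of sets. The depth-$n$ fragment is \emph{decidable} if some Turing machine halts on every sentence of depth at most $n$ and returns its truth value. As in \cite{KM16,KMPS19}, the depth has to be bounded because no truth definition for all of MSO is available.

A family of formulae has \emph{bounded depth} if one standard number bounds all their depths. For example, ``$x$ is the node $1^m0$'' has bounded depth as $m$ varies: it needs one block of quantifiers and one conjunction.

A \emph{labelled tree} is a finite sequence of subsets of $\T$. By relativising quantifiers one can say that the labelled subtree rooted at $x$ satisfies $\varphi$. The depth of this formula is bounded in terms of the depth of $\varphi$.

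\subsection*{Parity games}
A \emph{game} is played by players $0$ and $1$ on a countable directed graph. A vertex is either terminal, and marked with a winner, or it has an owner, a priority and at least one successor. The game has \emph{index} $k$ if all priorities are below $k$, and every game is required to have an index. Player $i$ wins an infinite play if some priority of parity $i$ occurs infinitely often and, from some point on, is never exceeded.

A \emph{solution} of a game consists of a partition $W_0\cup W_1$ of its vertices and positional strategies $\sigma_0,\sigma_1$ such that $\sigma_i$ wins from every vertex of $W_i$. Statement (3) says that every game has a solution. The two players cannot both win from the same vertex. Hence the partition is unique, and a play from $W_i$ that follows $\sigma_i$ stays in $W_i$.

A game is \emph{binary} if its set of vertices is $\T$ and the successors of a nonterminal vertex $x$ are $x0$ and $x1$. A binary game of index $k$ is a labelled tree, and a positional strategy in it is given by a set of nodes. So the following are expressed by MSO formulae of bounded depth, computable from $k$:
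\begin{itemize}
\item ``player $i$ has a positional winning strategy from the root of the given binary game of index $k$'',
\item the sentence $\beta_k$: ``every binary game of index $k$ has a solution''.
\end{itemize}

\subsection*{Tree automata}
Our automata are nondeterministic parity automata on labelled trees. A run is accepting if the priorities along each infinite path from the root satisfy the winning condition of player $0$.

\subsection*{Known implications}
We rely on the following results.

\begin{theorem}[{\cite[Section 7]{KMPS19}}]\label{thm:buchi}
Over $\rca$, the decidability of a fragment of $\mso(\N,\le)$ of a certain fixed depth implies $\Sigma^0_2\ind$.
\end{theorem}

\begin{theorem}\label{thm:known}
The following are provable in $\aca$.
\begin{enumerate}
\item[(a)] If all binary games have solutions, then \textup{(2)} holds \cite[Section 2]{KM16}.
\item[(b)] Statement \textup{(3)} implies that the standard complementation construction is correct, and so implies \textup{(4)}. Statement \textup{(4)} implies \textup{(2)} \cite[Section 3]{KM16}.
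\item[(c)] Statements \textup{(2)} and \textup{(5)} are equivalent \cite[Theorem 1]{PY22}.
\end{enumerate}
\end{theorem}

\section{Decidability implies comprehension}\label{sec:comp}

This section carries out the first step towards $(1)\to(2)$.

\begin{proposition}\label{prop:comp}
For every $d\in\omega$ there is $n\in\omega$ such that $\rca$ proves the following. If the depth-$n$ fragment of $\mso(\T)$ is decidable, then for every formula $\varphi$ of depth at most $d$ and every sequence $(t_m)_{m\in\N}$ of labelled trees, the set $\{m:t_m\models\varphi\}$ exists.
\end{proposition}

Every formula in this section has depth bounded in terms of $d$, and we take $n$ above all these bounds. We work in $\rca$, assume that the depth-$n$ fragment is decidable, and fix $\varphi$ and $(t_m)$. Let $e(m)\in\{0,1\}$ be the truth value of $t_m\models\varphi$. We suppose, towards a contradiction, that the predicate $e$ is not a set.

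\subsection{Consequences of decidability}
Part (a) of the next lemma is the use of decidability found in \cite{KM16,KMPS19}.

\begin{lemma}\label{lem:ind}
\leavevmode
\begin{enumerate}
\item[(a)] Let $(\psi_i)_{i\in\N}$ be a sequence of sentences of depth at most $n$. If $\psi_0$ is true and each $\psi_i$ implies $\psi_{i+1}$, then all $\psi_i$ are true.
\item[(b)] For every $b$, the restriction of $e$ to $\{0,\dots,b-1\}$ is a set.
\item[(c)] $\Sigma^0_2\ind$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
By decidability, the truth of $\psi_i$ is a $\Sigma^0_1$ property of $i$. This gives (a).

For (b), let $\psi_b$ say that for every labelled tree there is a set $Y$ such that, for each $m<b$, we have $1^m0\in Y$ exactly if the subtree at $1^m0$ satisfies $\varphi$. One passes from $\psi_b$ to $\psi_{b+1}$ by changing $Y$ at no more than one node. So all $\psi_b$ are true. Apply them to the tree that has $t_m$ at $1^m0$.

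For (c), interpret $(\N,\le)$ on the rightmost branch and use Theorem~\ref{thm:buchi}.
\end{proof}

The following lemma uses only (b), (c) and the assumption that $e$ is not a set.

\begin{lemma}\label{lem:independent}
Let $k\ge2$. There is no function $g$ which assigns to each $(m_0,\dots,m_{k-1})\in\N^k$ two distinct indices $i,j<k$ together with the truth value of $e(m_i)=e(m_j)$.
\end{lemma}

\begin{proof}
Suppose that $g$ exists. Call distinct numbers $a,a'$ \emph{linked} if on some tuple $g$ returns indices $i,j$ with $\{m_i,m_j\}=\{a,a'\}$. This is a $\Sigma^0_1$ relation, and a witness for it tells us whether $e(a)=e(a')$. Among any $k$ distinct numbers, two are linked. The statement ``there are $l$ pairwise unlinked numbers'' is $\Sigma^0_2$, so by (c) there is a pairwise unlinked set $F$ of greatest size.

Every $a\notin F$ is linked to a member of $F$. By (b), the values of $e$ on $F$ form a finite table. We can therefore compute $e(a)$ from this table by searching for a link. So $e$ is a set by $\Delta^0_1$ comprehension, a contradiction.
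\end{proof}

\subsection{Histories}
Let $M$ be a Turing machine with a one-way infinite tape and two halting states, started on the empty tape. Write its configuration at time $t$ as a word $c_t$ of length $t+2$, with the state attached to the scanned symbol. A symbol scanned in a halting state is written as the letter $\yes$ or $\no$, according to the state. A halting configuration repeats, apart from the padding. The \emph{history} of $M$ is the infinite word
\[
w=w_0w_1w_2\cdots=\#c_0\#c_1\#c_2\cdots .
\]
It contains at most one of the letters $\yes$ and $\no$.

Put $u=\#c_0\#$. From $M$ we can compute a map $h$ from triples of letters to nonempty words such that
\[
w=u\;h(w_0w_1w_2)\;h(w_1w_2w_3)\;h(w_2w_3w_4)\cdots .
\]
Namely, $h(a\#c)$ is a blank followed by $\#$, and for $b\ne\#$ the word $h(abc)$ is the next content of a square that holds $b$ between $a$ and $c$. Let $p(i)$ be the position at which the factor $h(w_iw_{i+1}w_{i+2})$ starts. Thus
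\[
p(0)=|u|,\qquad p(i+1)=p(i)+|h(w_iw_{i+1}w_{i+2})|,\qquad p(i)>i+2 .
\]
To verify that a word is the history, it is enough to have a pointer from each $i$ to $p(i)$. We now obtain such pointers from $e$.

\subsection{Frames}
Call the node $1^m01^i$ the \emph{cell} $(m,i)$. The cells with a given $m$ form the \emph{block} $m$. A \emph{frame} consists of a labelled tree suitable for $\varphi$, a set of cells called \emph{active}, and an assignment to each cell of a letter from the alphabet of $w$. Each block thus spells an infinite word. Each cell $c$ also carries two bits $\inn(c)$ and $\out(c)$, namely the truth values of $\varphi$ in the subtrees at $c00$ and $c01$.

A \emph{selector} is a function $s\colon\N\to\N$ such that all the cells $(m,s(m))$ are active. In MSO it is represented by the set of these cells. It determines the predicates
\[
\inn(s)\colon m\mapsto\inn(m,s(m)),\qquad \out(s)\colon m\mapsto\out(m,s(m)).
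\]

\begin{definition}\label{def:small}
For two such predicates, write $\alpha\approx\alpha'$ if $\{m:\alpha(m)=\alpha'(m)\}$ is a set. A set $Z\subseteq\N$ is \emph{small} if there are selectors $s,s'$ such that $\inn(s)\approx\inn(s')$ and $s(m)\ne s'(m)$ for all $m\in Z$.
\end{definition}

Both notions are expressible in MSO. For instance, $\alpha\approx\alpha'$ says that there exists a set which contains the node $1^m$ exactly when the two selected bits in block $m$ agree.

Since the predicates are two-valued, $\approx$ is an equivalence relation. Subsets of small sets are small. So is the union of two small sets $Z_1,Z_2$: use the pair of selectors for $Z_1$ on the blocks in $Z_1$ and the pair for $Z_2$ elsewhere, and combine the two sets of agreement in the same way.

Let $\theta_M$ be the sentence stating that there is a frame with the following properties.
\begin{enumerate}
\item[(F1)] The word in each block begins with $u$ and does not contain $\no$.
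\item[(F2)] $\N$ is not small.
\item[(F3)] The constant functions $0$ and $|u|$ are selectors, and $\out(0)\approx\inn(|u|)$.
\item[(F4)] For every selector $r$ there are selectors $r',s,s'$ with $\out(r)\approx\inn(s)$ and $\out(r')\approx\inn(s')$ such that the following holds in each block $m$ that has no $\yes$ in positions $0,\dots,r(m)$. We have $r'(m)=r(m)+1$, and the positions $s(m),\dots,s'(m)-1$ spell $h(abc)$, where $abc$ is the factor starting at position $r(m)$.
\end{enumerate}
The sentence $\theta_M$ is computable from $M$. Its depth does not depend on $M$, because the table of $h$ is described by one long disjunction.

\begin{lemma}\label{lem:yes}
If the history of $M$ contains $\yes$, then $\theta_M$ is true.
\end{lemma}

\begin{proof}
Let $N$ be the first position of $\yes$ in $w$. Put $k=p(N)+1$ and $q(i)=p(\min(i,N))$. Using a computable bijection, index the blocks by tuples $\bar m=(m_0,\dots,m_{k-1})\in\N^k$. Write $w$ in every block and make the first $k$ cells active. Attach copies of the trees $t_m$ to these cells so that
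\[
\inn(\bar m,i)=e(m_i),\qquad \out(\bar m,i)=e(m_{q(i)}).
\]
This frame is computable from $(t_m)$, so it exists. For every selector $r$, the predicates $\out(r)$ and $\inn(q\circ r)$ are equal, and hence related by $\approx$.

Conditions (F1) and (F3) are now clear. For (F4), let $r'$ be $r+1$ on the blocks where $r<N$ and $r$ on the others, and take $s=q\circ r$ and $s'=q\circ r'$.

If (F2) failed, there would be selectors $s,s'$ which differ in every block and satisfy $\inn(s)\approx\inn(s')$. Together with the set of agreement, they would form a function of the kind excluded by Lemma~\ref{lem:independent}.
\end{proof}

\begin{lemma}\label{lem:no}
If the history of $M$ contains $\no$, then $\theta_M$ is false.
\end{lemma}

\begin{proof}
Let $\psi_i$ state that every frame satisfying (F1)--(F4) has selectors $r,s$ and a small set $Z$ such that $\out(r)\approx\inn(s)$ and, for all $m\notin Z$,
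\[
r(m)=i,\qquad s(m)=p(i),\qquad\text{block $m$ begins with } w_0\cdots w_{p(i)-1}.
\]
These sentences have bounded depth and are computable from $i$. The sentence $\psi_0$ is true by (F1) and (F3), with $Z=\emptyset$.

Assume $\psi_i$. Take a frame satisfying (F1)--(F4), and $r,s,Z$ as above. Apply (F4) to $r$, and call the resulting selectors $r',s_1,s'$. Then $\inn(s)\approx\out(r)\approx\inn(s_1)$, so $Z_1=\{m:s(m)\ne s_1(m)\}$ is small.

Let $m\notin Z\cup Z_1$. Since $p(i)>i+2$, block $m$ agrees with $w$ up to position $i+2$. In particular it has no $\yes$ there. By (F4), $r'(m)=i+1$, the word $h(w_iw_{i+1}w_{i+2})$ starts at position $s_1(m)=p(i)$, and $s'(m)=p(i+1)$. So $r'$, $s'$ and $Z\cup Z_1$ are as required in $\psi_{i+1}$.

By Lemma~\ref{lem:ind}(a), all $\psi_i$ are true. Choose $i$ such that $\no$ occurs in $w$ before position $p(i)$. In a frame satisfying (F1)--(F4), condition (F2) gives a block outside the corresponding small set. This block contains $\no$, contrary to (F1).
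\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
By the recursion theorem, there is a machine $M$ which runs the decision procedure on $\theta_M$, and then halts with $\no$ if the answer is ``true'' and with $\yes$ otherwise. The first outcome contradicts Lemma~\ref{lem:no} and the second contradicts Lemma~\ref{lem:yes}. So $e$ is a set.
\end{proof}

\section{Comprehension implies determinacy}\label{sec:det}

We now prove implication $(1)\to(2)$ of Theorem~\ref{thm:main}, in the following form.

\begin{proposition}\label{prop:det}
There is $n_0\in\omega$ such that, over $\rca$, the decidability of the depth-$n_0$ fragment of $\mso(\T)$ implies $\Pi^1_1\ca$ and that every binary game has a solution. Hence it implies \textup{(2)}.
\end{proposition}

The proof is by induction on the index. Let $G$ be a game of index $k+1$, and let $D$ be its set of vertices of priority $k$. We call the player of the same parity as $k$ \emph{Adam}, and the other player \emph{Eve}. So Eve loses every play that visits $D$ infinitely often.

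\begin{definition}
The \emph{comparison game} of $G$ uses two tokens and proceeds in rounds. A round starts with the tokens on a pair $(u,v)\in D^2$.
\begin{itemize}
\item First the left token is moved from $u$, by the rules of $G$, until it next arrives at a vertex $u'\in D$.
\item Then the right token is moved from $v$, with the roles of the players exchanged, until it next arrives at a vertex $v'\in D$. The next round starts from $(u',v')$.
\end{itemize}
If the left token never returns to $D$, the winner is the player who wins its play in $G$. If the right token never returns, the winner is the player who loses its play in $G$. If there are infinitely many rounds, Adam wins. We write $u\sqsubseteq v$ if Eve has a winning strategy, not necessarily positional, from $(u,v)$.
\end{definition}

The comparison game is a parity game of index $k+3$. A position records both tokens and which of them is moving. The start of a round has priority $k+2$. Any other nonterminal position has the priority of the vertex under the moving token, increased by $1$ if that is the right token.

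\begin{lemma}\label{lem:step}
The following is provable in $\Pi^1_1\ca$. Let $\Kk$ be either the class of all games or the class of binary games, and suppose that all games in $\Kk$ of index $k$ have solutions. If $G\in\Kk$ has index $k+1$ and its relation $\sqsubseteq$ is a set, then $G$ has a solution.
\end{lemma}

For $X\subseteq D$, let $G[X]$ be $G$ with the vertices of $D$ made terminal, those in $X$ won by Eve and the others by Adam. This game is in $\Kk$ and has index $k$. Let $W(X)$ be Eve's region in its solution, and note that $W(X)\cap D=X$. Let $\Gamma(X)$ be the set of $v\in D$ from which Eve can force the next move of $G$ to enter $W(X)$. Both $W$ and $\Gamma$ are monotone.

If $v\in\Gamma(X)$, then Eve can ensure that a play of $G$ from $v$ either first returns to $D$ inside $X$, or never returns and is won by her. If $v\in D\setminus\Gamma(X)$, then Adam can ensure that it either first returns outside $X$, or never returns and is won by him.

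These objects exist uniformly. Given a sequence $(X_i)$, the disjoint union of the games $G[X_i]$ is again a game in $\Kk$ of index $k$. In the binary case, place $G[X_i]$ at $1^i0$ and make the nodes $1^i$ terminal. One solution of the union yields the sequences $(W(X_i))$ and $(\Gamma(X_i))$ and sequences of strategies for both players.

\begin{definition}
A \emph{hierarchy} is a set $H\subseteq D$ with a well-founded total preorder $\preceq$ such that
\[
H_{\preceq v}=\Gamma(H_{\prec v})\qquad\text{for all } v\in H .
\]
Here $H_{\preceq v}=\{u\in H:u\preceq v\}$, and $H_{\prec v}$ is defined from the strict part of $\preceq$.
\end{definition}

\begin{claim}\label{cl:compare}
Let $(H,\preceq)$ be a hierarchy and let $u,v\in D$.
\begin{enumerate}
\item[(a)] If $u\in H$ and $v\notin H_{\prec u}$, then $u\sqsubseteq v$.
\item[(b)] If $v\in H$ and $u\notin H_{\preceq v}$, then $u\not\sqsubseteq v$.
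\end{enumerate}
\end{claim}

\begin{proof}
Fix solutions of all the games $G[H_{\prec x}]$ for $x\in H$. The strategies below are arithmetical in these solutions and in the hierarchy. In both cases, a play in which a token fails to return to $D$ is won by the player whose strategy we describe.

(a) Since $u\in\Gamma(H_{\prec u})$, Eve can force $u'\in H_{\prec u}$. Then $v\notin H_{\preceq u'}=\Gamma(H_{\prec u'})$. So Eve, who has Adam's role for the right token, can force $v'\notin H_{\prec u'}$. The pair $(u',v')$ again satisfies the hypothesis of (a), and $u'\prec u$. By well-foundedness there are only finitely many rounds, so Eve wins.

(b) Since $u\notin\Gamma(H_{\prec v})$, Adam can force $u'\notin H_{\prec v}$. Since $v\in\Gamma(H_{\prec v})$, he can then, in Eve's role, force $v'\in H_{\prec v}$. It follows that $u'\notin H_{\preceq v'}$, so $(u',v')$ again satisfies the hypothesis of (b). Adam wins by playing in this way in every round.
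\end{proof}

\begin{claim}\label{cl:fixed}
There is a hierarchy $H$ with $\Gamma(H)=H$.
\end{claim}

\begin{proof}
For $v\in D$ put $I_v=\{u\in D:u\sqsubseteq v\}$. By Claim~\ref{cl:compare}, $I_v=H_{\preceq v}$ whenever $v$ belongs to a hierarchy $(H,\preceq)$. So the preorder of any hierarchy is a restriction of $\sqsubseteq$. Moreover, $v$ belongs to some hierarchy exactly if $v\in I_v$ and $(I_v,\sqsubseteq)$ is a hierarchy. The last condition is $\Pi^1_1$ in the set $\sqsubseteq$ and in the sequence of sets
\[
\Gamma(\{u\in I_v: u\sqsubseteq x,\ x\not\sqsubseteq u\}),\qquad v,x\in D .
\]
Therefore the union $H^*$ of all hierarchies is a set.

For $v\in H^*$, the set $I_v$ is a hierarchy contained in $H^*$, and it is downward closed under $\sqsubseteq$. Hence $\sqsubseteq$ is reflexive, transitive and well-founded on $H^*$, and the defining equation of a hierarchy holds at each $v\in H^*$. For totality, let $u,v\in H^*$ and let $H$ be a hierarchy containing $u$. If $v\in H_{\prec u}$ then $v\sqsubseteq u$, and otherwise $u\sqsubseteq v$ by Claim~\ref{cl:compare}(a). So $H^*$ is a hierarchy.

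By monotonicity, $H^*\subseteq\Gamma(H^*)$. If the inclusion were proper, adding $\Gamma(H^*)\setminus H^*$ as a new top class would give a hierarchy not contained in $H^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Take $H$ as in Claim~\ref{cl:fixed}. We show that Eve wins $G$ positionally on $W(H)$, and Adam on the complement.

The sets $H_{\prec v}$ and the set $H$ form a chain well-ordered by inclusion. Fix one solution of $G[X]$ for each member $X$ of this chain. The \emph{rank} of $x\in W(H)$ is the least such $X$ with $x\in W(X)$. At a vertex outside $D$ of rank $X$, Eve follows her strategy for $G[X]$. A vertex $x\in W(H)\cap D$ lies in $H$, and so in $\Gamma(H_{\prec x})$. If Eve owns it, she moves into $W(H_{\prec x})$.

In a play following this strategy, a move from outside $D$ does not increase the rank. A move from $x\in D$ decreases it, because it enters $W(H_{\prec x})$ while $x\notin W(H_{\prec x})$. The play stays in $W(H)$, so Eve wins if it is finite. If it is infinite, the rank eventually has a constant value $X$. From then on the play avoids $D$ and follows her winning strategy for $G[X]$, so she wins as well.

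Outside $W(H)$, Adam follows his strategy for $G[H]$. At his vertices in $D\setminus H=D\setminus\Gamma(H)$ he moves outside $W(H)$, and at her vertices in that set Eve has to do the same. So the play never enters $W(H)$. If it visits $D$ infinitely often, Adam wins. Otherwise it ends with a play of $G[H]$ that avoids $D$ and follows his winning strategy.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Take $n_0$ above the depths of the sentences $\beta_k$, and large enough for the two applications of Proposition~\ref{prop:comp} below.

A tree $U\subseteq\N^{<\N}$ has an infinite path exactly if the set
\[
\{1^{a_0}0\cdots1^{a_{j-1}}01^b:(a_0,\dots,a_{j-1})\in U,\ b\in\N\}
\]
contains a branch of $\T$ that turns left infinitely often. This is a fixed MSO property, so Proposition~\ref{prop:comp} gives $\Pi^1_1\ca$.

The sentence $\beta_0$ is true, because a game of index $0$ has only terminal vertices. Assume $\beta_k$, and let $G$ be a binary game of index $k+1$. Each nonterminal position of its comparison game has two successors. So the unravellings of the comparison game from the pairs $(u,v)\in D^2$ form a sequence of binary games of index $k+3$; nodes below a terminal one are labelled arbitrarily. We have $u\sqsubseteq v$ exactly if Eve has a positional winning strategy from the root of the corresponding unravelling. By Proposition~\ref{prop:comp}, $\sqsubseteq$ is a set. By Lemma~\ref{lem:step}, $G$ has a solution.

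Thus $\beta_k$ implies $\beta_{k+1}$. By Lemma~\ref{lem:ind}(a), which uses only decidability, all $\beta_k$ are true. Statement (2) follows by Theorem~\ref{thm:known}(a).
\end{proof}

\section{The remaining implications}\label{sec:rest}

Theorem~\ref{thm:known} is stated over $\aca$, so we first check that this theory is available. The pumping argument below is modelled on \cite[Section 8]{KMPS19}.

\begin{lemma}\label{lem:aca}
Over $\rca$, each of \textup{(2)--(5)} implies $\aca$.
\end{lemma}

\begin{proof}
Statement (2) includes open determinacy. The existence of ranges is a $\Pi^1_2$ theorem of $\Pi^1_2\ca$, so it follows from (5). For (3), given a function $f$, let player $0$ move from a vertex $m$ to any terminal vertex $(m,x)$, and win there if $f(x)=m$. A solution of this game gives the range of $f$.

Assume (4). For $P\subseteq\T$, let $J(P)$ be the predicate ``$P$ meets the subtree at $1^m0$''. It suffices to show that $J(P)$ is always a set, since for $P=\{1^{f(x)}01^x:x\in\N\}$ it is the range of $f$.

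Let $\Aa$ be the automaton which guesses at each node $1^m0$ whether $m\in J(P)$. It checks a negative guess by inspecting the whole subtree, and a positive one by following a finite path to a member of $P$. The guesses made in an accepting run form the set $J(P)$. Conversely, if $J(P)$ is a set, we can compute an accepting run by searching for the required members of $P$. So $\Aa$ accepts $P$ exactly if $J(P)$ is a set. Let $\Bb$ be a complement of $\Aa$, and suppose that $\Bb$ has an accepting run on some $P$.

On the rightmost branch of this run, some even priority occurs infinitely often and is eventually never exceeded. Past that point, choose nodes $1^i$ and $1^j$, with $i<j$, that carry the same state of this priority. In both the tree and the run, repeat forever the segment from $1^i$ to $1^{j-1}$, together with its left subtrees. This gives a run of $\Bb$ on a set $P'$. The run is accepting: this holds on the rightmost branch by the choice of the segment, and every other path ends like a path of the old run.

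However, $J(P')$ is eventually periodic and determined by its first $j$ values. So it is a set, by bounded $\Sigma^0_1$ comprehension. Then $\Aa$ also accepts $P'$, a contradiction. Hence $\Bb$ accepts nothing and $\Aa$ accepts every $P$.
\end{proof}

The next two implications are essentially from \cite{KM16}. We include the arguments to fit our definitions.

\begin{lemma}\label{lem:rest}
Over $\rca$, \textup{(5)} implies \textup{(3)}, and \textup{(3)} implies \textup{(1)} for every $n\in\omega$.
\end{lemma}

\begin{proof}
Let $\xi(k)$ be the $\Pi^1_3$ formula ``every game of index $k$ has a solution''. The relation $\sqsubseteq$ is $\Sigma^1_2$, so by Lemma~\ref{lem:step}, $\Pi^1_2\ca$ proves $\xi(0)$ and $\forall k\,(\xi(k)\to\xi(k+1))$. Hence $\rca$ proves that each $\xi(k)$ has a proof in $\Pi^1_2\ca$. Now (5) gives $\forall k\,\xi(k)$.

Assume (3). By Lemma~\ref{lem:aca} and Theorem~\ref{thm:known}(b), the standard complementation construction is correct. Translate formulae into automata as usual. A whole disjunction is handled by one union, a whole existential block by one projection, and the other constructs by De Morgan's laws and complementation. Correctness for all formulae of depth at most $n$ follows from correctness at smaller depths, so it is proved by an external induction on $n$.

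A sentence is translated into an automaton over a one-letter alphabet. Its accepting runs correspond to the winning strategies of player $0$ in a finite game, in which player $0$ chooses transitions and player $1$ chooses directions. This game has a solution by (3). A solution can be found by trying all positional strategies and inspecting the reachable cycles and terminal vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:det} gives $(1)\to(2)$. Lemma~\ref{lem:aca} and Theorem~\ref{thm:known} give $(2)\to(5)$ and $(3)\to(4)\to(2)$. Lemma~\ref{lem:rest} gives $(5)\to(3)\to(1)$.
\end{proof}

\section{The monadic theory of a Turing ideal}\label{sec:ideals}

In this section we prove Theorem~\ref{thm:ideals}. Fix a Turing ideal $\Ss$. Sets of numbers or nodes, functions and labelled trees are now taken from $\Ss$. All induction axioms hold in $(\omega,\Ss)$.

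If $\Ss$ satisfies (3), then by the proof of Lemma~\ref{lem:rest} the usual algorithm decides $\mso(\T,\Ss)$. So this theory equals $\mso(\T)$.

Suppose that $\Ss$ does not satisfy (1)--(5). The proof of Proposition~\ref{prop:det} used decidability only for induction and for the conclusion of Proposition~\ref{prop:comp}. So there are $\varphi$ and $(t_m)$ such that the predicate $e$ of Section~\ref{sec:comp} is not in $\Ss$. Lemma~\ref{lem:independent} holds for $e$. We keep the blocks and cells of that section, dispense with the letters, and make all cells active.

\begin{lemma}\label{lem:bounded}
The property ``the selector $s$ is bounded'' is MSO-definable in $(\T,\Ss)$.
\end{lemma}

\begin{proof}
Given a labelled tree, call $s$ \emph{tame} if $\inn(s')\in\Ss$ for every selector $s'$ with $s'\le s$ pointwise. Call the labelled tree \emph{inductive} if $0$ is tame and $s+1$ is tame whenever $s$ is. We claim that $s$ is bounded exactly if it is tame in every inductive labelled tree.

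Bounded selectors have this property, by induction on the bound. For the converse, consider the labelled tree with $\inn(m,j)=e(j)$ for all $m,j$. If $s'$ is bounded then $\inn(s')$ is computable from $s'$, so bounded selectors are tame. If $s$ is unbounded, compute blocks $m_0<m_1<\cdots$ with $s(m_j)\ge j$. Put $s'(m_j)=j$, and $s'=0$ elsewhere. Then $e(j)=\inn(s')(m_j)$, so $\inn(s')\notin\Ss$ and $s$ is not tame. In this labelled tree the tame selectors are thus exactly the bounded ones, and in particular the tree is inductive.
\end{proof}

From now on \emph{all selectors are bounded}, including those in Definition~\ref{def:small}.

Let $f_1,f_2$ be the two inverses of Cantor's pairing function, and let $f_3=f_1+f_2$ and $f_4=f_1\cdot f_2$. Addition and multiplication are definable in
\[
\mathfrak N=(\omega,\,0,\,x\mapsto x+1,\,f_1,\dots,f_4).
\]
The recursion equations for the pairing, for addition and for multiplication form a universal sentence $\rho$, which is satisfied by no other four functions on $\omega$. We take all formulae to be unnested, so that their atoms are $x=y$, $x=0$, $y=x+1$ and $y=f_l(x)$.

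Give each cell five bits $\inn,\out_1,\dots,\out_4$, stored in five disjoint subtrees. Call a labelled tree \emph{admissible} if $\omega$ is not small and, for each $l$ and each selector $s$, there is a selector $s'$ with $\out_l(s)\approx\inn(s')$.

Fix an admissible tree. Its small sets form a proper ideal in the Boolean algebra of sets of blocks. Let $U$ range over the ultrafilters of this algebra that contain no small set; they need not be coded in $\Ss$. A set is small exactly if it belongs to no such $U$. Each selector $s$, being bounded, has a constant value $[s]_U$ on some member of $U$. Define $f_l^U\colon\omega\to\omega$ by
\[
f_l^U([s]_U)=[s']_U\qquad\text{whenever }\out_l(s)\approx\inn(s').
\]
To see that this is well defined, suppose that also $\out_l(r)\approx\inn(r')$, and that $r=s$ on $Y\in U$. Let $r''$ be $r'$ on $Y$ and $s'$ elsewhere. Then $\inn(r'')\approx\out_l(s)\approx\inn(s')$, so $r''$ and $s'$ differ on a small set. Hence $[r']_U=[r'']_U=[s']_U$. Let $\mathfrak N_U$ be $\mathfrak N$ with the functions $f_l^U$ in place of the $f_l$.

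For a first-order formula $\psi(\bar x)$, we define an MSO formula $Z\Vdash\psi(\bar s)$. Here $Z$ is a set of blocks, and there is a selector $s_x$ for each free variable $x$.
\begin{itemize}
\item For $x=y$, $x=0$ and $y=x+1$, it says that the blocks of $Z$ in which the selectors violate the equation form a small set.
\item For $y=f_l(x)$, it says that $\{m\in Z:s'(m)\ne s_y(m)\}$ is small for some $s'$ with $\out_l(s_x)\approx\inn(s')$.
\item Conjunction is translated by conjunction, and $\forall x$ by ``for every selector $s_x$''.
\item $Z\Vdash\neg\psi(\bar s)$ says that every $Z'\subseteq Z$ with $Z'\Vdash\psi(\bar s)$ is small.
\end{itemize}

\begin{lemma}\label{lem:forcing}
Suppose that $\psi$ is universal, or that $\mathfrak N_U=\mathfrak N$ for all $U$. Then $Z\Vdash\psi(\bar s)$ holds exactly if $\mathfrak N_U\models\psi([\bar s]_U)$ for all $U$ containing $Z$.
\end{lemma}

\begin{proof}
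We use induction on $\psi$. Atoms and conjunctions are immediate. So are universal quantifiers, because all constants are selectors.

For a negation $\neg\psi$, we first find $Y\in\Ss$ such that $\mathfrak N_U\models\psi([\bar s]_U)$ exactly if $Y\in U$. Under the first hypothesis $\psi$ is quantifier-free, and $Y$ is a Boolean combination of the evident sets for its atoms. Under the second, take $Y=\{m:\mathfrak N\models\psi(\bar s(m))\}$. This is in $\Ss$, because $\bar s$ takes finitely many values.

By the inductive hypothesis, $Z'\Vdash\psi(\bar s)$ means that $Z'\setminus Y$ is small. So $Z\Vdash\neg\psi(\bar s)$ means that $Z\cap Y$ is small, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
It remains to give the reduction. By Lemma~\ref{lem:forcing}, an admissible tree satisfies $\omega\Vdash\rho$ exactly if $\mathfrak N_U=\mathfrak N$ for all $U$.

Such a tree exists. Index the blocks by all finite sequences $\bar m=(m_0,m_1,\dots)$, and put $m_j=0$ beyond the end of $\bar m$. Attach copies of the trees $t_m$ so that
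\[
\inn(\bar m,j)=e(m_j),\qquad\out_l(\bar m,j)=e(m_{f_l(j)}).
\]
Then $\out_l(s)=\inn(f_l\circ s)$ for every selector $s$. If two selectors with values below $k$ witnessed that $\omega$ is small, their restrictions to the sequences of length $k$ would contradict Lemma~\ref{lem:independent}. So the tree is admissible, and $f_l^U=f_l$ for all $U$.

By Lemma~\ref{lem:forcing} again, a sentence $\psi$ holds in $\mathfrak N$ exactly if $(\T,\Ss)$ satisfies ``there is an admissible labelled tree with $\omega\Vdash\rho$ and $\omega\Vdash\psi$''.
\end{proof}

The lower bound cannot be raised in general: for the ideal of computable sets, $\mso(\T,\Ss)$ is itself reducible to true arithmetic.

\section{Comprehension does not axiomatise the tree}\label{sec:axioms}

Section~\ref{sec:det} derived determinacy from comprehension by unravelling a game on pairs of nodes, an operation that cannot be carried out inside MSO. We now prove Theorem~\ref{thm:axioms}, which shows that comprehension inside MSO is not enough. The scheme in question is $\forall\bar Y\,\exists X\,\forall x\,(x\in X\leftrightarrow\psi(x,\bar Y))$, with node parameters treated as singletons.

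We use the theorem of Gurevich and Shelah \cite{GS83} (see also \cite{CL07}) that there is no MSO formula $\chi(x,P)$ which defines in $\T$, for every nonempty $P$, a singleton contained in $P$.

\begin{proof}[Proof of Theorem~\ref{thm:axioms}]
List the formulae with free variables $x,P$ as $\chi_0,\chi_1,\dots$. For each $i$ there is a nonempty $P_i\subseteq\T$ such that none of $\chi_0,\dots,\chi_i$ defines a singleton contained in $P_i$. Otherwise, ``use the first of these formulae that defines such a singleton'' would contradict the Gurevich--Shelah theorem.

For $X\subseteq\T$ write $X_i=\{x:1^i0x\in X\}$. Let $\Ss$ consist of those $X$ for which there is $n$ such that, for all $i\ge n$, the set $X_i$ is defined from $P_i$ by one of $\chi_0,\dots,\chi_n$. Definability here refers to the ordinary semantics.

The sentence ``for every $P$ there is $C$ such that $C_i$ is a singleton contained in $P_i$ whenever $P_i\neq\emptyset$'' belongs to $\mso(\T)$. It fails in $(\T,\Ss)$, because the set $\{1^i0x: x\in P_i\}$ is in $\Ss$ and no suitable $C$ is.

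To verify comprehension, let $\bar Y\in\Ss$ and $X=\{x:(\T,\Ss)\models\psi(x,\bar Y)\}$. For each $i$, split $\T$ into the subtree at $1^i0$ and the remainder $R_i$. Changing a set inside this one subtree does not affect its membership in $\Ss$. So a quantifier over $\Ss$ amounts to two independent quantifiers, one over all subsets of the subtree and one over the restrictions of members of $\Ss$ to $R_i$. An atomic relation between the two parts is a conjunction of properties of its two arguments, once the node $1^i$ is named.

By induction on $\psi$, we therefore get finitely many pairs of formulae $(\alpha_j,\gamma_j)$, independent of $i$, with the following property. We have $x\in X_i$ exactly if, for some $j$, the formula $\alpha_j(x,\bar Y_i)$ holds in $\T$ with the ordinary semantics, and $\gamma_j$ holds of $1^i$ and $\bar Y\cap R_i$ in the remainder with the restricted semantics.

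So each $X_i$ is defined from $\bar Y_i$ by one of the finitely many disjunctions of the $\alpha_j$. For large $i$, each set in $\bar Y_i$ is defined from $P_i$ by one of finitely many formulae. Substituting these definitions shows that $X\in\Ss$.

Finally, induction and the first-order theory of $\T$ hold in $(\T,\Ss)$ because its tree is standard.
\end{proof}

\section{Conclusions and further work}\label{sec:concl}

Both B\"uchi's and Rabin's theorem now have exact characterisations over $\rca$, and these are of different kinds. The first theorem amounts to an induction scheme. The second implies all the determinacy used to prove it, whichever algorithm is claimed to witness it. We end with three questions.
\begin{itemize}
\item We have not tried to minimise $n_0$. How many alternations of set quantifiers must a fragment allow for its decidability to imply (2) over $\rca$?
\item What is the degree of $\mso(\T,\Ss)$ when $\Ss$ consists of the arithmetical, or of the hyperarithmetical, sets?
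\item Is $\mso(\T)$ finitely axiomatisable over the schemes of induction and comprehension?
\end{itemize}

\end{document}
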